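# Stable Lorentz-Violating Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When there is a preferred frame, a particle and its superpartner can have the same spin. Allen's supergravity has this property, but its spin 1/2 bosons have energy unbounded below, and it lacks an action for the gravitational, gauge, and Higgs fields. Here a complete nonlinear action is constructed. Its ordinary sector is exactly the Standard Model coupled to low-energy Hořava gravity, for any stable choice of the gravitational couplings. It has a local supersymmetry whose scalar charge is a square root of the Hamiltonian. The classical theory is shown to be free of ghosts on all backgrounds sufficiently near the vacuum. Each particle has exactly one superpartner with the same helicity, charges, and energy: the sfermions have spin 1/2, the gauginos spin 1, and the gravitino spin 2.

## 1 Introduction

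The spin-statistics theorem rests on Lorentz invariance and on the positivity of energies and norms. A theory that gives up the first assumption must still satisfy the second. Allen [1] proposed a Lorentz-violating supergravity with spin 1/2 sfermions, spin 1 gauginos, and a spin 2 gravitino. In flat space his sfermion Lagrangian is $\phi^\dagger(i\partial_t+i\boldsymbol\sigma\cdot\nabla)\phi$, with $\phi$ a commuting field. Half of its modes have negative energy, and no exclusion principle is available to fill them. He later transformed these fields into conventional scalars, citing the need for positive energy [2]. The actions for the gravitational, gauge, and Higgs fields were also postponed in Ref. 1. Here we will supply all of these actions, and show that the exotic spins can be retained without instability.

Let us first fix the vocabulary. As in Ref. 1, "supersymmetry" includes transformations that change statistics but not spin. We will have one real supercharge $Q$, a scalar under rotations, whose square is the Hamiltonian. "Supergravity" means that this symmetry is gauged together with the diffeomorphisms preserving a foliation of spacetime. "Ordinary" fields are those of the Standard Model and gravity.

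There have been two main lines of work since Ref. 1. The first keeps spinor supercharges and drops the boosts [3]. Pujolàs and Sibiryakov [4] constructed a supersymmetric aether in flat space, but encountered higher time derivatives when they tried to do the same for Hořava gravity. Marakulin and Sibiryakov [5] coupled this aether to supergravity at the linearized level. Their graviton is necessarily superluminal, and they noted that the obstructions for Hořava gravity remained. The second line uses scalar supercharges (see, e.g., Ref. 6). Frenkel, Hořava, and Randall [7] obtained a nonlinear gravity theory of this kind, but its potential is fixed by a superpotential and is associated with Ricci flow and $z=2$ scaling. To our knowledge, no supersymmetric extension has been found for the phenomenologically relevant low-energy action [8,9]

$$
S_g=\int dt\,d^3x\,N\sqrt g\,\big(K_{ij}K^{ij}-\lambda K^2+\xi R+\alpha\,a_ia^i\big),\qquad a_i=\partial_i\ln N \tag{1}
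$$

(in units with $16\pi G=1$). Its flat vacuum is stable when

$$
\xi>0,\qquad 0<\alpha<2\xi,\qquad \lambda>1\ \text{ or }\ \lambda<1/3 . \tag{2}
$$

We take the ordinary theory to be (1) with the minimally coupled Standard Model, no cosmological constant, and asymptotically flat slices $\mathbb R^3$. Its extension is

$$
S=\int dt\,d\theta\,\Big[\,i\,\Theta(\mathcal DZ)-\mathcal Q[u]-\mathcal C[\Gamma]-\mathcal G[\Lambda]-c[y]\,\Big] \tag{3}
$$

where the notation is explained in Sections 2 and 3. For all couplings in the range (2), we will establish the following.

**(I)** The action is local. It is invariant under time reparametrizations, under supersymmetry with an arbitrary parameter $\varepsilon(t)$, and under spatial diffeomorphisms and gauge transformations with superfield parameters.

**(II)** Every solution of the ordinary theory, written in the frame (11c), is an exact solution with vanishing superpartners. Near the vacuum there are no other solutions with vanishing superpartners.

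**(III)** On all backgrounds of the commuting fields near the vacuum, and to all orders in the anticommuting fields, the constraints leave the same degrees of freedom as in the linearized theory. All fermions have positive norm, the Hamiltonian is $H=\frac i2\{Q,Q\}$, and the energy of the commuting fields, including the sfermions, is nonnegative.

**(IV)** Each particle has exactly one superpartner, with opposite statistics and the same helicity, charges, and dispersion relation.

Several ingredients are borrowed. The relation $H=Q^2$ is that of supersymmetric quantum mechanics [10], and the view of supergravity as a square root of gravity is Teitelboim's [11]. Phase-space actions in superfield form were used by Batalin, Bering, and Damgaard [12]. Gravitational Hamiltonians quadratic in the spin connection appear in Nester's work [13], and the usefulness of $\sqrt N$ in Hořava gravity is known [14]. Our sfermion is modeled on the two-dimensional chiral boson of Floreanini and Jackiw [15].

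## 2 Quadratic Form of the Ordinary Action

The ordinary canonical variables are $z=(e^a_i,\Pi^{ij},A_i,E^i,\varphi,\pi,\chi)$. Here $g_{ij}=e^a_ie^a_j$, $\varphi$ is the Higgs doublet written as four real fields, and $\chi$ collects the Weyl fermions as half-densities. The terms with time derivatives are [16]

$$
\Theta_0(\dot z)=\int d^3x\Big[\sqrt g\,\big(\Pi^{ij}\dot g_{ij}+E^i\!\cdot\dot A_i+\pi\cdot\dot\varphi\big)+\tfrac i2\big(\chi^\dagger\mathring\chi-\mathring\chi^\dagger\chi\big)\Big]. \tag{4}
$$

The ring denotes the time derivative minus the change due to the rotation of the frame, which is the antisymmetric part of $\dot e^a_ie^{bi}$. Thus (4) is invariant under arbitrary local frame rotations.

Let $D_i$ be the covariant spatial derivative, with the gauge couplings absorbed in the generators $t_I$. The fermion Hamiltonian at unit lapse is the Hermitian operator

$$
\mathcal H=-i\gamma_5\,\sigma^ae^i_aD_i+M(\varphi). \tag{5}
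$$

Here $\gamma_5=\pm1$ is the chirality, and the Yukawa matrix $M$ anticommutes with it. Write the lapse as $N=u^2$. Since $\mathcal H$ is of first order, the Hamiltonian at general lapse is $\frac12(N\mathcal H+\mathcal HN)=u\mathcal Hu$.

Define the spin connection by $de^a+\epsilon_{abc}\,\omega^b\wedge e^c=0$. Then $R\,\mathrm{vol}=-2(d\omega^a+\frac12\epsilon_{abc}\,\omega^b\wedge\omega^c)\wedge e^a$. With $\omega^a=\omega_{ab}e^b$ and $v_a(\omega)=\epsilon_{abc}\,\omega_{bc}$, the product rule gives

$$
-NR\,\mathrm{vol}=2\,d(N\omega^a\wedge e^a)+\Big\{N\big[\operatorname{tr}\omega^2-(\operatorname{tr}\omega)^2\big]+2\,v(\omega)\cdot\nabla N\Big\}\mathrm{vol} \tag{6}
$$

where $\operatorname{tr}\omega^2=\omega_{ab}\omega_{ba}$. The total derivative is canceled by the usual surface term in the Hamiltonian.

Now let $B^i=\frac12\epsilon^{ijk}F_{jk}$ and $V_i=D_i\varphi$. Write the Higgs potential as $\frac12U^2$, with $U=\kappa(\varphi\cdot\varphi-\varphi_0\cdot\varphi_0)$. All the components of

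$$
w=(\Pi,\ \omega,\ E,\ B,\ \pi,\ V,\ U) \tag{7}
$$

vanish in the vacuum. Consider pairs $X=(\upsilon,X_w)$, where $\upsilon$ is a scalar vanishing at infinity and $X_w$ has the same components as $w$. We regard $X_\omega$ as a tensor with two coordinate indices. Define a symmetric bilinear form $b$ by

$$
\begin{aligned}
\tfrac12b(X,X)=\int d^3x\sqrt g\,\Big\{&\operatorname{tr}X_\Pi^2-\frac{\lambda}{3\lambda-1}(\operatorname{tr}X_\Pi)^2+\xi\big[\operatorname{tr}X_\omega^2-(\operatorname{tr}X_\omega)^2\big]\\
&+4\xi\,v(X_\omega)\cdot\nabla\upsilon-4\alpha(\nabla\upsilon)^2\\
&+\tfrac12\big(X_E^2+X_B^2+X_\pi^2+X_V^2+X_U^2\big)\Big\}.
\end{aligned} \tag{8}
$$

It depends on the ordinary fields only through $g_{ij}$. The Legendre transform of (1), together with (6), shows that the ordinary Hamiltonian is exactly

$$
H_0[u]=\tfrac12b(W,W)+\int d^3x\,\chi^\dagger u\mathcal Hu\,\chi,\qquad W=(u-1,\ uw). \tag{9}
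$$

The ordinary Lagrangian is

$$
L_0=\Theta_0(\dot z)-H_0[u]-\mathcal C_0[n] \tag{10}
$$

where $n$ stands for the shift and $A_0$, and $\mathcal C_0$ for the momentum and Gauss constraints.

The components of $w$ are not independent. They satisfy

$$-2D_j\underline\Pi^j{}_i+F_{ij}\cdot\underline E^j+V_i\cdot\underline\pi+\underline j_i=0 \tag{11a}$$

$$D_i\underline E^i_I+(t_I\varphi)\cdot\underline\pi+\underline\rho_I=0 \tag{11b}$$

$$\partial_i\big(\sqrt g\,g^{ij}\underline\omega^a_j\big)=0 \tag{11c}$$

$$d\big(\epsilon_{abc}\,\underline\omega^b\wedge e^c\big)=0 \tag{11d}$$

$$D_i\underline B^i_{\rm color}=0,\qquad \mathsf q(\varphi)\cdot D_i\underline B^i=0 \tag{11e}$$

$$\partial_i\underline U-2\kappa\,\varphi\cdot\underline V_i=0 \tag{11f}$$

$$(t_A\varphi)\cdot\big(\epsilon^{ijk}D_j\underline V_k-\underline B^{iI}t_I\varphi\big)=0 . \tag{11g}$$

Here $t_A$ runs over the three $SU(2)$ generators, and $\mathsf q(\varphi)$ is the unit electroweak generator that annihilates $\varphi\neq0$.

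The first two relations are the constraints $\mathcal C_0$, with $j_i$ and $\rho_I$ the fermion momentum and charge densities. After smearing, these densities have the form $\int\chi^\dagger O\chi$, with $O$ a Hermitian operator of order at most one. Equation (11c) is a choice of frame, and the remaining relations are identities. Notice that every term contains exactly one underlined factor.

## 3 Locally Supersymmetric Action

The superpartners are a real anticommuting pair $X=(\upsilon,X_w)$ and a commuting field $\phi$ with the same indices as $\chi$. For $Z=(z,X,\phi)$, let

$$
\Theta(\dot Z)=\Theta_0(\dot z)+\tfrac i2b(X,\dot X)+\tfrac i2\int d^3x\,\big(\phi^\dagger\mathcal H\mathring\phi-\mathring\phi^\dagger\mathcal H\phi\big) \tag{12}
$$

$$
\mathcal Q[u]=b(X,W)+\int d^3x\,u\big[(\mathcal H\phi)^\dagger\chi+\chi^\dagger\mathcal H\phi\big]. \tag{13}
$$

Writing (12) as $\dot Z^A\Theta_A$, we define $\Theta(Y)=Y^A\Theta_A$ for any $Y$. Since $b$ contains only the gradient of the first entry of $W$, (13) is linear and homogeneous in $u$.

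The other terms of (3) are defined as follows. If $\delta_\epsilon Z$ is a spatial diffeomorphism or gauge transformation, its generator is $\mathcal C[\epsilon]=\Theta(\delta_\epsilon Z)$. The functional $\mathcal G[\Lambda]$ is (11c) smeared with $\Lambda$. To obtain $c[y]$, smear all of (11a)–(11g) with multipliers $y$, and replace the underlined factors according to

$$
\begin{aligned}
\underline w\ &\to\ \zeta=X_w-\upsilon w\\
\int\chi^\dagger O\chi\ &\to\ \tfrac12\int\big(\tilde\phi^\dagger O\chi+\chi^\dagger O\tilde\phi\big),\qquad\tilde\phi=\phi+\upsilon\chi .
\end{aligned} \tag{14}
$$

The terms containing $\upsilon$ are the essential point. They will make these constraints compatible with an arbitrary lapse, although $u$ does not appear in them.

Finally, promote every field to a superfield depending on $(t,\theta,x^i)$, with $\theta$ real and anticommuting. Let $\mathcal D=\partial_\theta-i\theta\partial_t$, so that $\mathcal D^2=-i\partial_t$. The multipliers $u$ and $y$ are even, while $\Gamma$ and $\Lambda$ are odd. This completes the definition of (3).

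All the multipliers occur linearly. In particular, varying $u$ by a function $f$ that vanishes at infinity gives the supersymmetry constraint

$$
\mathcal S[f]\equiv b(X,Kf)+\int d^3x\,f\big[(\mathcal H\phi)^\dagger\chi+\chi^\dagger\mathcal H\phi\big]=0,\qquad Kf\equiv(f,\ fw). \tag{15}
$$

Let us now verify (I). The action is the integral of a local density by construction. Time reparametrizations and the transformations $\varepsilon(t)(\partial_\theta+i\theta\partial_t)$ generate the changes of coordinates for which

$$
\mathcal D=(\mathcal D\theta')\,\mathcal D',\qquad dt'\,d\theta'=(\mathcal D\theta')\,dt\,d\theta . \tag{16}
$$

The first term of (3) is invariant if $Z$ is a scalar. The others are invariant if each multiplier transforms as $u=(\mathcal D\theta')u'$. As in ordinary supergravity, the boundary condition $u\to1$ selects the rigid transformations generated by $Q$ and $H$.

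Next consider $\delta Z=\delta_\epsilon Z$ with $\epsilon=\epsilon(t,\theta,x)$, and let the multipliers transform covariantly. All the terms are covariant except the first, which changes by $i\mathcal C[\mathcal D\epsilon]$. This is canceled by adding $i\mathcal D\epsilon$ to $\delta\Gamma$. The $\theta$ component of $\epsilon$ is a fermionic gauge parameter with arbitrary spacetime dependence. This proves (I).

The action also has a parity symmetry which reverses the signs of $\theta$, $X$, $\phi$, $\Gamma$, and $\Lambda$. Superpartners are therefore produced in pairs, and it is consistent to set all components of odd parity to zero. Then $z$, $u$, and $y$ are independent of $\theta$, and

$$
X=\theta F,\qquad\phi=-\theta\eta,\qquad\phi^\dagger=\theta\eta^\dagger,\qquad\Gamma=\theta n,\qquad\Lambda=\theta\ell . \tag{17}
$$

Apart from $c[y]$, the $\theta$ integral in (3) gives

$$
\begin{aligned}
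&\Theta_0(\dot z)-\mathcal C_0[n]-\mathcal G[\ell]+\tfrac12b(F,F)-b(F,W)\\
&\qquad+\int d^3x\,\big(\eta^\dagger\mathcal H\eta-\eta^\dagger\mathcal Hu\chi-\chi^\dagger u\mathcal H\eta\big).
\end{aligned} \tag{18}
$$

Put $F=W+F'$ and $\eta=u\chi+\eta'$. The lapse cancels from (14):

$$
\zeta=\theta\,(w+F'_w-F'_\upsilon w),\qquad\tilde\phi=-\theta\,(\chi+\eta'-F'_\upsilon\chi).
$$

Hence the $\theta$ component of $c[y]$ consists of the original relations (11), smeared with $y$, plus a term $c'[y]$ linear in $F'$ and $\eta'$. The relations (11d)–(11g) hold identically, and (11a)–(11c) can be absorbed by shifting $n$ and $\ell$. According to (9) and (10), the full Lagrangian is then

$$
L=L_0-\mathcal G[\ell]+\Big\{\tfrac12b(F',F')+\int d^3x\,\eta'^\dagger\mathcal H\eta'-c'[y]\Big\}. \tag{19}
$$

The expression in braces is homogeneous and quadratic in $(F',\eta',y)$. Every ordinary solution obeying (11c) therefore solves the full equations, with $F'=\eta'=y=\ell=0$. This proves the first half of (II), with no restriction on the strength of the fields.

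## 4 Absence of Ghosts

The form $b$ is indefinite, so we must show that the constraints remove all its negative directions. Consider a background of the commuting fields with $w,\mathcal H\phi\in L^2$. It will be called near the vacuum if

$$
\delta=\|e^a_i-\delta^a_i\|_{L^\infty}+\big\|(\partial e,\ A,\ \varphi-\varphi_0,\ \partial\varphi,\ w,\ \phi,\ \partial\phi)\big\|_{L^3\cap L^\infty} \tag{20}
$$

is below a positive constant depending only on the couplings. Let $\dot H^1$ be the space of decaying functions with square-integrable gradient. We will use the Sobolev embeddings $\dot H^1\subset L^6$ and $L^{6/5}\subset\dot H^{-1}=\operatorname{div}L^2$.

The fermionic directions $Y=(\upsilon,X_w,\chi)$ form the Hilbert space $\dot H^1\oplus L^2\oplus L^2$, with norm $\|Y\|$. According to (12), their physical norm is

$$
\mathcal B(Y,Y)=b(X,X)+2\int d^3x\,\chi^\dagger\chi . \tag{21}
$$

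Write the constraints $c=0$ and $\mathcal S=0$, linearized in $Y$, as $TY=0$.

First consider the vacuum, where $\zeta=X_w$, and take the wavevector along the third axis. Equation (11a) gives $X_\Pi^{i3}=0$, so that

$$
X_\Pi=X_\Pi^{TT}+\tfrac12\tau\operatorname{diag}(1,1,0)
$$

with $TT$ denoting a symmetric transverse traceless tensor. For the components $X_{ab}$ of $X_\omega$, (11c) gives $X_{a3}=0$. Equation (11d) reads $\partial_aX_{bb}-\partial_bX_{ba}=0$, which adds $X_{31}=X_{32}=X_{11}+X_{22}=0$. These six conditions are independent. They leave $X_\omega^{TT}$ and $v=X_{12}-X_{21}$, with $\operatorname{tr}X_\omega^2=|X_\omega^{TT}|^2-\frac12|v|^2$. Finally, (15) gives $\partial_3\upsilon=\xi v/2\alpha$. Substitution in (8) yields

$$
\begin{aligned}
\tfrac12b(X,X)=\int\Big\{&|X_\Pi^{TT}|^2+\xi|X_\omega^{TT}|^2+\frac{\lambda-1}{2(3\lambda-1)}|\tau|^2+\frac{\xi(2\xi-\alpha)}{2\alpha}|v|^2\\
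&+\tfrac12\big(X_E^2+X_B^2+X_\pi^2+X_V^2+X_U^2\big)\Big\}.
\end{aligned} \tag{22}
$$

All coefficients are positive precisely in the range (2), so this range cannot be enlarged. Within it, the vacuum form obeys $\mathcal B_0(Y,Y)\ge m\|Y\|^2$ on the kernel of the vacuum operator $T_0$, for some $m>0$.

To pass to nonlinear backgrounds, regard each constraint as a row of $T$, with (11b) split into the generators broken and unbroken by $\varphi_0$. Let the target of each row be its range in the vacuum, with the quotient norm. There are two cases:

- The broken part of (11b), and also (11f) and (11g), contain an undifferentiated term in the vacuum. Their targets are $L^2+\partial L^2$, where $\partial$ is the divergence, gradient, or curl, respectively.
- Every other row is a divergence in the vacuum, and its target is $\dot H^{-1}$.

The operator $T_0$ maps onto the product of these targets. Indeed, (15) is the only row containing $\upsilon$, and it can be solved for $\upsilon$. The rows (11c) and (11d) are independent, as shown above, and homogeneous of degree one in the wavevector. All the remaining rows act on disjoint sets of components. Thus $T_0$ has a bounded right inverse $J$.

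On a general background, the Hölder and Sobolev inequalities give $\|\zeta-X_w\|_2\le\|\upsilon\|_6\|w\|_3\le C\delta\|Y\|$. Let $Y'=(\zeta,\nabla\upsilon,\chi)$. After derivatives are moved outside, each row of (11) and (15), taken as a density, differs from its vacuum form by

$$
\partial(aY')+a'Y',\qquad\|a\|_{L^\infty}+\|a'\|_{L^3\cap L^\infty}\le C\delta \tag{23}
$$

with the same operator $\partial$ as in the vacuum. Since $a'Y'$ lies in both $L^{6/5}$ and $L^2$, both terms are bounded in the target space. Therefore $\|T-T_0\|\le C\delta$. It is immediate from (8) that $\|\mathcal B-\mathcal B_0\|\le C\delta$ as well.

For small $\delta$, $TJ$ is invertible. Hence $T$ is onto, and $1-J(TJ)^{-1}T$ is an isomorphism from $\ker T_0$ to $\ker T$. If $TY=0$, the vector $Y-JT_0Y$ lies in $\ker T_0$ and differs from $Y$ by at most $C\delta\|Y\|$. It follows that

$$
\mathcal B(Y,Y)\ge(m-C'\delta)\|Y\|^2\qquad\text{on }\ker T . \tag{24}
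$$

The fermions thus have positive norm, and their number does not change.

Two other operators are invertible for the same reason. In the vacuum $\mathcal H_0^2=-\nabla^2+M(\varphi_0)^2$, so

$$
\|(\mathcal H-\mathcal H_0)\phi\|_2\le C\delta\|\nabla\phi\|_2\le C\delta\|\mathcal H_0\phi\|_2
$$

and $\mathcal H$ is invertible. The variation of (11c) under a frame rotation is the Laplacian plus a perturbation of the form (23). It is therefore invertible from $\dot H^1$ to $\dot H^{-1}$, and (11c) merely selects a frame.

Now consider the commuting directions of the symplectic form $d\Theta$. Let $q=(g,A,\varphi)$, with momentum densities $p$. The sfermion term in (12) does not contain $p$. A null vector must then have $\delta q=0$, as is seen by pairing it with variations of $p$. Pairing it with variations of $\phi$ gives $\mathcal H\,\delta\phi=0$, so $\delta\phi=0$. Pairing it with variations of $q$ finally gives $\delta p=0$. This block is therefore nondegenerate.

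The constraints $\mathcal C$ generate a symmetry which preserves all the other constraints. They are regular, since their derivatives with respect to $p$ are given by the rows (11a) and (11b), which are onto. The only null directions on the constraint surface are thus the gauge orbits. Surjectivity and nondegeneracy are unaffected by nilpotent corrections, so these conclusions hold to all orders in the anticommuting fields.

We can now impose the constraints and divide by the gauge group. The action becomes $\int dt\,d\theta\,[i\Theta(\mathcal DZ)-Q]$ on the reduced phase space, with $Q=\mathcal Q[1]$. Take canonical coordinates $(q,p,\psi)$ on this space. Because of (24), every real fermion $\psi$ has the kinetic term $+\frac i2\psi\dot\psi$. The $\theta$ integral gives

$$
L=p\dot q+\tfrac i2\psi\dot\psi+i\,\mathcal Dp\,\mathcal Dq+\tfrac12(\mathcal D\psi)^2-\mathcal Dq\,\partial_qQ-\mathcal Dp\,\partial_pQ-\mathcal D\psi\,\partial_\psi Q .
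$$

The components $\mathcal DZ$ are auxiliary. Eliminating them, we obtain $L=p\dot q+\frac i2\psi\dot\psi-H$, with

$$
H=\tfrac12(\partial_\psi Q)^2+i\,\partial_qQ\,\partial_pQ=\tfrac i2\{Q,Q\}. \tag{25}
$$

This is the classical form of $H=Q^2$. At $\psi=0$ it is a sum of squares, which completes the proof of (III).

For fields with the usual falloff, integration by parts in (13) and use of (15) give

$$
Q=\oint_\infty d\mathbf S\cdot\big[\,4\xi\,v(X_\omega)-8\alpha\nabla\upsilon\,\big]. \tag{26}
$$

The supercharge is therefore a surface integral, as it is in standard supergravity.

We can also complete the proof of (II). Set $\phi=\chi=0$. Every $Kf$ has $\zeta=0$, and so lies in $\ker c'$. For small $\delta$, $b$ is negative definite on these vectors, since $\alpha>0$. According to (15) and (24), it is positive definite on their orthogonal complement in $\ker c'$. Thus $b$ is nondegenerate on $\ker c'$. Since $c'$ is onto and $\mathcal H$ is invertible, the equations from (19) force $F'=\eta'=y=0$. This remains true order by order in $\chi$. Finally, $L_0$ is invariant under frame rotations while the variation of (11c) is invertible, so $\ell=0$.

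## 5 Sfermions, Gauginos, and Gravitinos

The vacuum is invariant under a simultaneous rotation of space and of the frame. This rotation defines spin, and it leaves $Q$ unchanged. In the quadratic action, the bosons and $X$ decouple from $\chi$ and $\phi$.

Consider first the bosons. The linearized lapse equation is $b(W,Kf)=0$, which is (15) with $X$ replaced by $W$. Together with (11), this means that $W$ obeys the same constraints as $X$. In fact the map from physical bosonic modes to the solutions of these constraints is a bijection:

- For gravity, write $g_{ij}=(1+2\sigma)\delta_{ij}+h^{TT}_{ij}$. Then $\omega^{TT}=\frac12\operatorname{curl}h^{TT}$ and $v=-2\partial_3\sigma$, while the momenta are $\Pi^{TT}$ and $2\tau$.
- The momenta $(E,\pi)$ and their partners are restricted only by (11b).
- In unitary gauge, the Higgs boson determines $U$, and the massive vectors determine the components of $V$ along the orbit of $\varphi_0$. The transverse photon and gluon potentials determine the divergence-free unbroken components of $B$. Each of these maps is invertible, and (11f) and (11g) fix the remaining components.

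The bijection commutes with translations, rotations, and the unbroken gauge group.

In normal modes, $\frac12b(W,W)=\frac12\sum_n\Omega_n(q_n^2+p_n^2)$. The numbers $\sqrt{\Omega_n}\,(q_n,p_n)$ are thus $b$-orthonormal coordinates of $W$. Let $(\psi_n,\psi_n')$ be the corresponding coordinates of $X$, and define $a_n=(q_n+ip_n)/\sqrt2$ and $f_n=(\psi_n+i\psi'_n)/\sqrt2$. After quantization, $Q=b(X,W)$ becomes

$$
Q=\sum_n\sqrt{\Omega_n}\,\big(a_n^\dagger f_n+f_n^\dagger a_n\big),\qquad H=Q^2=\sum_n\Omega_n\big(a_n^\dagger a_n+f_n^\dagger f_n\big). \tag{27}
$$

Each boson has one fermionic partner, and there are no further modes. In particular, the gauginos have spin 1, and the gravitino has helicities $\pm2$. The scalar graviton of Hořava gravity has a spinless partner. The speeds of the last two multiplets follow from (22):

$$
c_2^2=\xi,\qquad c_0^2=\frac{\xi(2\xi-\alpha)(\lambda-1)}{\alpha(3\lambda-1)}, \tag{28}
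$$

in agreement with Ref. 9.

Now consider $\chi$ and $\phi$ in a prescribed static background $(e,A,\varphi,u)$. With $G=\mathcal D\chi$ and $\eta=-\mathcal D\phi$ at $\theta=0$, their Lagrangian is

$$
\begin{aligned}
L=\int d^3x\,\Big[\,&i\chi^\dagger\dot\chi-\chi^\dagger u\mathcal Hu\chi+i\phi^\dagger\mathcal H\dot\phi-|u\mathcal H\phi|^2\\
&+|G-u\mathcal H\phi|^2+(\eta-u\chi)^\dagger\mathcal H(\eta-u\chi)\Big].
\end{aligned} \tag{29}
$$

The second line only fixes the auxiliary fields. Both $\chi$ and $u\mathcal H\phi$ obey $i\partial_t\Psi=u\mathcal Hu\,\Psi$. The sfermion therefore satisfies the same wave equation as its partner, as Ref. 1 envisaged, but its energy density is now $|u\mathcal H\phi|^2\geq0$.

In the vacuum, a mode with $\mathcal H=\varepsilon$ has $[\phi,\phi^\dagger]=1/\varepsilon$. For $\varepsilon>0$, put $\phi=a/\sqrt\varepsilon$ and $\chi=f$. For $\varepsilon<0$, put $\phi=-a^\dagger/\sqrt{|\varepsilon|}$ and $\chi=f^\dagger$. In both cases (13) reduces to (27), with $\Omega=|\varepsilon|$. The negative frequencies describe antiparticles of positive energy and positive norm. This proves (IV).

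A kinetic term without spatial derivatives could not achieve this. Suppose that unconstrained charged bosons have the rotationally invariant Lagrangian $i\phi^\dagger\Sigma\dot\phi-\phi^\dagger h(\mathbf k)\phi$, with $\Sigma$ a constant invertible Hermitian matrix and $h>0$. Diagonalize $\Sigma$ and $h$ simultaneously as quadratic forms. The number of positive-frequency modes with helicity $s$ is then the number of positive eigenvalues of $\Sigma$ in the helicity $s$ subspace. A rotation through $\pi$ exchanges $s$ and $-s$ and preserves $\Sigma$. Both helicities therefore occur with the same charge, and such bosons cannot be the partners of a massless Weyl fermion. Related obstructions for lattice systems were studied by Gong, Jonsson, and Malz [17].

The interactions of Ref. 1 also have counterparts here. The $\theta$ integral of (13) contains $\phi^\dagger(\mathcal D\mathcal H)u\chi$. Apart from terms with constraint multipliers, the equation for $E^i$ is $i\mathcal DA_i=uX_{Ei}$, and there are similar equations for $\mathcal Dg_{ij}$ and $\mathcal D\varphi$. One thus obtains the vertices joining a fermion and a sfermion to a gaugino, gravitino, or higgsino.

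## 6 Conclusion

Our aim was to determine whether the spectrum proposed in Ref. 1 can belong to a complete and stable supergravity theory. At the classical level, and for the free quanta, it can. The action (3) provides

- a nonlinear supersymmetric extension of low-energy Hořava gravity throughout its stable range
- the full gauge, Higgs, and Yukawa sectors, with chiral fermions
- positive norms and energies on nonlinear backgrounds near the vacuum
- one superpartner of the same spin for each particle.

In contrast to the linearized theory of Ref. 5, the graviton can travel at exactly the speed of light, since $\xi=1$ is allowed. When the superpartners are not excited, the classical gravitational predictions are those of (1). Observations leave an allowed region at $\xi=1$ with small $\alpha$ and $\lambda-1$ [18].

Several questions remain. We have postulated (3), and have not derived it from the statistical picture of Ref. 1. The absence of ghosts has not been proved for strong fields, and loop corrections, anomalies, and the higher-derivative terms of Hořava gravity have not been treated. There is only one supercharge, so the protection of Lorentz invariance found in Ref. 3 does not carry over. Finally, a realistic model must break the supersymmetry, since the superpartners are degenerate with the known particles. If the breaking preserves rotations, it will leave their spins unchanged: 1/2 for the sfermions, 1 for the gauginos, and 2 for the gravitino.

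## References

1. R. E. Allen, "Lorentz-violating supergravity," hep-th/0310039.
2. R. E. Allen, "Predictions of a fundamental statistical picture," arXiv:1101.0586.
3. S. Groot Nibbelink and M. Pospelov, Phys. Rev. Lett. **94**, 081601 (2005).
4. O. Pujolàs and S. Sibiryakov, "Supersymmetric aether," arXiv:1109.4495.
5. A. Marakulin and S. Sibiryakov, "Linearized supergravity with a dynamical preferred frame," arXiv:1610.07805.
6. I. Arav, Y. Oz, and A. Raviv-Moshe, "Holomorphic structure and quantum critical points in supersymmetric Lifshitz field theories," arXiv:1908.03220.
7. A. Frenkel, P. Hořava, and S. Randall, "Topological quantum gravity of the Ricci flow," arXiv:2010.15369.
8. P. Hořava, Phys. Rev. D **79**, 084008 (2009).
9. D. Blas, O. Pujolàs, and S. Sibiryakov, Phys. Rev. Lett. **104**, 181302 (2010).
10. E. Witten, Nucl. Phys. B **188**, 513 (1981).
11. C. Teitelboim, Phys. Rev. Lett. **38**, 1106 (1977).
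12. I. A. Batalin, K. Bering, and P. H. Damgaard, Nucl. Phys. B **515**, 455 (1998).
13. J. M. Nester, Int. J. Mod. Phys. A **4**, 1755 (1989).
14. W. Donnelly and T. Jacobson, Phys. Rev. D **84**, 104019 (2011).
15. R. Floreanini and R. Jackiw, Phys. Rev. Lett. **59**, 1873 (1987).
16. J. E. Nelson and C. Teitelboim, Ann. Phys. **116**, 86 (1978).
17. Z. Gong, R. H. Jonsson, and D. Malz, "Supersymmetric free fermions and bosons: locality, symmetry and topology," arXiv:2112.07527.
18. A. E. Gümrükçüoğlu, M. Saravani, and T. P. Sotiriou, "Hořava gravity after GW170817," arXiv:1711.08845.
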